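# When do best-response dynamics converge in directed network games?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer, Kozics and Szőke gave two sufficient conditions for best-response dynamics to converge in directed network games. They asked for necessary and sufficient conditions or, failing that, broader sufficient ones. We give three answers. For individual games, no characterization of the usual kind exists: with a fixed number of players, the convergent games do not form a Borel or even an analytic set, and convergence is undecidable. If the network describes *types* of agents and convergence is required however agents are matched, there is an explicit necessary and sufficient condition. Finally, exact reciprocity is not needed on a fixed network: every generic reciprocal network has an open neighbourhood on which all best-response dynamics converge.

## 1. Introduction

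### The model

A *network* is a real $n\times n$ matrix $W$ with unit diagonal. Put $A=I-W$, and let $|A|$ denote its entrywise absolute value. A *game* on $W$ consists of a target vector $t\in\mathbb R^n$ and a product $X$ of compact intervals $X_i$. Player $i$'s best response is
$$b_i(x)=\operatorname{proj}_{X_i}\Big(t_i+\sum_j a_{ij}x_j\Big).$$
These are the best responses of the public goods games of [2, 5] and of linear-quadratic network games. Translating actions changes only $t$ and $X$. Rescaling them conjugates $A$ by a diagonal matrix. Neither operation affects convergence.

An *update* of $i$ replaces $x_i$ by $b_i(x)$. A *best-response dynamic* (BRD) is a sequence of updates, from any initial profile, in which every player occurs infinitely often. It is *regular* if, for some $K$, every player occurs in every $K$ consecutive steps. It is *round-robin* if it repeats the order $1,\dots,n$. By continuity, the limit of a convergent BRD is a Nash equilibrium. A *cycle* is a finite sequence of updates that changes the profile and then restores it.

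The *components* of $W$ are the strongly connected components of the digraph $\{(i,j):a_{ij}\ne0\}$. A link is *mutual* if $a_{ij}a_{ji}>0$. A component $C$ is

- *reciprocal* if $d_ia_{ij}=d_ja_{ji}$ on $C$ for some $d_i>0$, that is, if it can be rescaled to be symmetric;
- *weak* if the spectral radius satisfies $\rho(|A_C|)<1$;
- *borderline* if $\rho(|A_C|)=1$ and $C$ contains a mutual link.

### Previous results

Bayer, Kozics and Szőke [2] proved that every BRD converges if $\rho(|A|)<1$. Building on [3, 5], they also proved that every regular BRD converges if $W$ can be rescaled to be symmetric and there are finitely many equilibria. They gave examples of cycles and posed the problem stated in the abstract.

Related sufficient conditions appear in [15]. For symmetric matrices, Luo and Tseng [12] proved linear convergence of splitting methods, and random update orders are studied in [13]. In near-potential games, dynamics are known to approach *approximate* equilibria [6]. In continuous-time neural networks, arbitrarily small asymmetries can create cycles [8]. For linear iterations with arbitrary *delays*, $\rho(|A|)<1$ is necessary and sufficient [7], but delays destroy convergence even for symmetric networks.

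Global convergence is undecidable for *synchronous* saturated linear systems [4], and replicator dynamics can simulate Turing machines [1]. Those results concern a single deterministic evolution. They also leave room for noncomputable characterizations, for example by the existence of a potential.

### New results

**Theorem 1 (no characterization for individual games).** There are an integer $n$, a set $S\subset[0,1]$, and $n$-player games $\Gamma_\theta$, $\theta\in[0,1]$, as follows. All action sets are $[0,1]$ and all targets are $1/2$. One weight equals $1-2\theta$, and the others are fixed rationals. Moreover:

1. If $\theta\in S$, every BRD of $\Gamma_\theta$ is eventually constant.
2. If $\theta\notin S$, some round-robin BRD of $\Gamma_\theta$ does not converge.
3. $S$ is complete coanalytic, and hence is neither Borel nor analytic. The set $S\cap\mathbb Q$ is $\Pi^1_1$-complete, and in particular undecidable.

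Any condition built from countably many inequalities, limits, minors, spectral radii or joint spectral radii defines a Borel set. Any condition of the form "there is a matrix, a norm, or a continuous potential satisfying such requirements" defines an analytic set, meaning a projection of a Borel set. So **no condition of either form is necessary and sufficient for convergence**. This holds whether one considers all BRDs, regular ones, or only round-robin ones.

An exact answer does exist when the analyst knows how types interact but not who is matched with whom. A *replica* of $W$ has $N$ agents $(i,r)$ of each type $i$, for some $N\ge1$. For $i\ne j$, the weight of $(j,s)$ for $(i,r)$ is $w_{ij}Q^{ij}_{rs}$. Here the matching matrices $Q^{ij}$ are doubly stochastic and $Q^{ji}=(Q^{ij})^\top$. Agents of the same type are not linked. Thus matching introduces no asymmetry of its own.

**Theorem 2 (exact characterization for replicas).** For any network $W$, the following are equivalent.

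(a) No game on any replica of $W$ has a cycle.

(b) In every game on every replica of $W$, every regular BRD converges.

(c) Every component of $W$ is reciprocal, weak or borderline.

If these hold, the convergence in (b) is geometric. If they fail, there is a cycle in a game where agents of the same type have the same target and action set.

So the two conditions of [2], applied component by component and completed by one boundary case, are exhaustive for replicas. On a fixed network they are far from exhaustive.

Fix $0\le\beta<1$. A *$\beta$-move* takes $x_i$ to a point $x_i'$ between $x_i$ and $b_i(x)$ with $|x_i'-b_i(x)|\le\beta|x_i-b_i(x)|$. These are the best-response-approaching moves of [2], and $\beta=0$ gives updates.

**Theorem 3 (approximate reciprocity suffices).** Suppose each component $C$ of $W$ is either weak, or reciprocal with all principal minors of $W_C$ nonzero. There is $\varepsilon=\varepsilon(W,\beta)>0$ such that the following holds in every game on every network $W'$ with $\max|w'_{ij}-w_{ij}|\le\varepsilon$. The total length of a sequence of $\beta$-moves is bounded, uniformly over initial profiles and orders of play.

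Consequently, every such sequence in which all players move infinitely often converges to a Nash equilibrium, and the game has a best-response potential.

Theorem 3 allows arbitrarily strong interactions, multiple equilibria and irregular updating. The condition on minors, which is generic, cannot be dropped. Take $X=[-1,1]^3$, $t=0$, $a_{12}=a_{21}=1$, $a_{13}=-a_{31}=\varepsilon\in(0,1)$, and all other entries of $A$ zero. From $(1,1,-\varepsilon)$, alternating updates of players 1 and 2 reach $(-1,-1,-\varepsilon)$. Player 3 then moves to $\varepsilon$, and the mirror image of these steps completes a cycle.

**Scope.** The paper [2] assumes $X_i=[0,\bar x_i]$ and $0<t_i<\bar x_i$. The games of Theorem 1 satisfy this. Theorems 2 and 3 allow all real targets, and the necessity part of Theorem 2 uses this freedom. Adding one outside player with a constant action restores the assumption. We do not characterize convergence of all games on a single unreplicated network, or almost sure convergence under random orders.

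## 2. Proof of Theorem 1

We first encode a complete analytic set in a piecewise affine map. This step uses the standard encoding of stacks [14, 18] and the link between recurrence and ill-founded trees [10]. The main work is to simulate the map by a game in which *no* initial profile or update order can produce spurious non-convergence.

### 2.1 A piecewise affine map

For an infinite binary sequence $\omega$, put $\nu(\omega)=\sum_{k\ge1}\omega_k4^{-k}$. Let $\mathcal C\subset[0,1/3]$ be the range of $\nu$.

**Lemma 4.** There are a finite union $D\subset[0,1]^d$ of disjoint closed rational boxes (possibly degenerate) and a map $F:D\to[0,1]^d$, rational affine on each box, with the following properties. Call $\theta$ *viable* if $F$ has an infinite orbit $(z^k)$ in $D$ with $z_1^k>0$ and $z_2^k=\theta$ for all $k$. Then:

1. Along every infinite orbit in $D$, we have $z_1^k\in\mathcal C$.
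2. The viable numbers form a complete analytic set, and the viable rationals form a $\Sigma^1_1$-complete set.

*Proof.* Consider machines with a finite control and finitely many stacks, each holding an infinite binary sequence. A step depends on the control state and the top bits. It may pop a stack, push a bit, copy one stack to another, or reset a stack to zeros. Two stacks form a tape, so these machines simulate oracle Turing machines.

Encode control states by distinct rationals in $[0,1]$ and stacks by $\nu$. Top bit $b$ corresponds to the interval $J_b$, where $J_0=[0,1/12]$ and $J_1=[1/4,1/3]$. Popping is $z\mapsto4z-b$ and pushing is $z\mapsto(z+b)/4$. This defines $F$ on a set $D$ with one box for each non-halting combination of state and top bits.

Every run gives an orbit. Conversely, decode $z\in[0,1/3]$ by popping bits as long as the value lies in $J_0\cup J_1$, and appending zeros if it leaves. This decoding inverts $\nu$ and commutes with the stack operations, so every orbit in $D$ gives a run.

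Our machine has stacks $P$ (coordinate 1), $\Theta$ (coordinate 2), $B$ and $C$, some work stacks, and a state called *restart*. It pops $P$ at every step, and halts if the popped bit is 1 while the state is not restart. It makes no other use of $P$. This gives property 1.

The stacks $\Theta$ and $B$ never change, and $C$ changes only at restart. At restart the machine pushes 1 onto $C$ and clears the work stacks. Working on copies, it then does the following.

- It counts the number $k$ of leading ones of $C$.
- It parses $\Theta=0^e1\xi$, and parses $B=0^{\alpha_1}10^{\alpha_2}1\cdots$ as far as $\alpha_k$.
- It runs the $e$-th oracle Turing machine, with oracle $\xi$, on each initial segment of $(\alpha_1,\dots,\alpha_k)$.

It returns to restart if and only if all these computations finish. We claim that $\theta=\nu(0^e1\xi)$ is viable exactly when
$$\exists\alpha\in\mathbb N^{\mathbb N}:\ \text{machine $e$ with oracle $\xi$ halts on every initial segment of }\alpha.\tag{1}$$
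If $\theta$ is viable, then $P$ contains infinitely many ones. So there are infinitely many restarts, $k\to\infty$, and $B$ codes a witness for (1). Conversely, given a witness, start at restart with $B$ coding it and $C$ zero, and let $P$ mark the restart times.

Viability is a $\Sigma^1_1$ condition by its definition. Choose $e$ so that machine $e$ halts exactly on the finite sequences in the set coded by $\xi$. Then (1) continuously reduces the set of trees on $\mathbb N$ having an infinite branch to viability. That set is complete analytic [11, Theorem 27.1].

For $\xi=00\cdots$ we have $\theta=4^{-e-1}$. The set of $e$ satisfying (1) is then $\Sigma^1_1$-complete, by Kleene's normal form [16, Chapter 16]. ∎

Let $S$ be the set of non-viable $\theta\in[0,1]$. It satisfies part 3 of the theorem. (A set that is both analytic and coanalytic is Borel, by Suslin's theorem.)

### 2.2 A program for $F$

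There is a finite list of *assignments* $r:=[\ell]_+$ and *assertions* $\ell\le0$, with each $\ell$ rational affine in the registers and $\theta$, such that:

- each register is assigned exactly once, from other registers;
- starting with $z\in[0,1]^d$ in the first $d$ registers, all assertions hold if and only if $z\in D$ and $z_2=\theta$;
- in that case all assigned values lie in $[0,1]$, and $z$ is replaced by $F(z)$.

To construct it, note that the $\ell^1$-distance $\delta_j$ from $z$ to the $j$-th box is a sum of positive parts. Assign each of these to a register. Set $\chi_j:=[1-M\delta_j]_+$, with $M$ so large that at most one $\chi_j$ can be positive. Assert $\sum_j\chi_j\ge1$, $z_2\le\theta$ and $z_2\ge\theta$. Let $F_j$ be the affine formula for $F$ on box $j$, and take $M$ larger than all its coordinates on the cube. Set $f_{ji}:=[F_j(z)_i-M(1-\chi_j)]_+$ for all $i,j$. Finally set $z_i:=[\sum_jf_{ji}]_+$.

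### 2.3 The game

Write $\langle s\rangle$ for the projection of $s$ onto $[0,1]$. We identify players with their actions. One player has no inputs and so plays $1/2$. Weights from this player supply arbitrary constant terms. A second player depends only on the first, with weight $1-2\theta$, and so plays $\theta$. Every other player may therefore be specified by a rule $\langle\text{rational affine function of the other players}\rangle$.

Each register has three players $u,y,v$. Its value, wherever it is read, is $v$. We expand each assignment $r:=[\ell]_+$ into seven *instructions* concerning the players of $r$:
$$\text{erase};\quad\text{check }u+y+v\le0;\quad\text{write};\quad\text{check }u\le0;$$
$$\text{check }v\le y;\quad\text{check }y\le v;\quad\text{check }\ell\le v.$$
Each assertion becomes one check. We add one special register, the *amplifier*, with $\ell=z_1$ and value player $v_*$. It receives only the first three instructions, placed at the end of the program.

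Suppose there are $N$ instructions in all. Place them in order at positions $3,6,\dots,3N$ of the ring $\mathbb Z_m$, where $m=3N+3$. There are *token players* $g_p$ for $p\in\mathbb Z_m$, and one more token player $h$. We call $g_3,g_6,\dots,g_{3N}$ the *gates*. Choose an integer $\Lambda$ such that $|\ell|\le\Lambda-1$ on the cube for every affine form $\ell$ being assigned or checked.

A register with erase position $e$ and write position $w$ follows
$$u\leftarrow\langle\ell-y-\Lambda(1-g_w)\rangle,\qquad y\leftarrow\langle\kappa v-u-\kappa g_e\rangle,\qquad v\leftarrow\langle u+y\rangle.\tag{2}$$
Here $\kappa=4$ for the amplifier and $\kappa=1$ for the other, *ordinary*, registers.

A check $\ell\le0$ at position $p$ has a *checker*
$$c_p\leftarrow\langle\ell+\Lambda(1-g_p)\rangle.$$

The token players follow
$$g_p\leftarrow\langle2s_p-1-2I_p\rangle,\qquad h\leftarrow\Big\langle2g_0-1-2\sum_{q\ne0}g_q\Big\rangle.\tag{3}$$
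Here $s_p=g_{p-1}$ for $p\ne0$, and $s_0=g_{m-1}+h$. The quantity $I_p$ is the sum of the following nonnegative terms:

- $g_q$, for every $q\notin\{p-1,p,p+1\}$;
- $h$, if $p\notin\{0,1\}$;
- $1-c_p$, if $p$ is a check position;
- $c_{p-1}$, if $p-1$ is a check position;
- $1-v_*$, if $p=1$.

The idea is that a token of size 1 travels around the ring. Any defect in it doubles at each step, so it survives only if the program is executed exactly. The pair $g_0,h$ lets it wait while the amplifier tests whether $z_1>0$.

### 2.4 A viable parameter gives non-convergence

Order the players as follows: the two constant players; then $g_{m-1},\dots,g_1,h,g_0$; then $u,y,v$ for each register; then the checkers.

Start with the constant players at $1/2$ and $\theta$, with $g_1=1$, and with all checkers at 1. Give the state registers the values $(u,y,v)=(0,z_i^0,z_i^0)$, where $z^0$ begins an orbit witnessing viability. All other players start at 0.

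By (3), the token advances one position per round, provided the checks it meets are true. Indeed, $c_p=1$ before the token reaches a check position $p$, and $c_p$ becomes 0 in the round in which it arrives.

By (2), an ordinary register keeps a state $(0,a,a)$ while its gates are 0. Erasing sets it to $(0,0,0)$. Writing then sets it to $(a,0,a)$ with $a=[\ell]_+$, and it becomes $(0,a,a)$ in the next round. Thus the program is executed and every check is true.

After its write, $v_*$ runs through the values $\langle4^kz_1\rangle$. Since $0<z_1\in\mathcal C$, these lie in $[0,1/3]\cup\{1\}$ and eventually equal 1.

The round that sets $g_{m-1}=1$ also sets $g_0=1$. In the following rounds, $g_{m-1}$ is set to 0 and $g_1$ to $\langle2v_*-1\rangle$. While $v_*\le1/3$, this gives $g_1=0$ and $h=g_0=1$. Once $v_*=1$, it gives $g_1=1$ and $h=g_0=0$, and the next lap begins.

The token therefore circulates forever. This proves part 2.

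### 2.5 A non-viable parameter gives convergence

Consider any BRD. Discard an initial segment during which the constant players reach their values and $h$ is updated.

**Step 1: the token is exact or it dies.** After an update of $g_{m-1}$ or $h$, either the updated player is 0, or its value plus twice the other's is at most $2s-1$. Here $s$ is $g_{m-2}$ or $g_0$, respectively. Hence $g_{m-1}+h\le1$ at all times, with equality only if one of the two equals 1. Put
$$\lambda=\max(g_0,\dots,g_{m-2},\,g_{m-1}+h)\le1.$$
An update of a token player gives it a value at most $[2\lambda-1]_+\le\lambda$. An update of $g_{m-1}$ or $h$ leaves their sum at most the larger of $[2\lambda-1]_+$ and the other's value.

So $\lambda$ never increases. Moreover, starting from a value $\lambda$, it is at most $[2\lambda-1]_+$ once every token player has been updated. If $\lambda<1$ at some time, all token players are therefore eventually 0 forever. In Steps 2 and 3 we assume instead that $\lambda\equiv1$.

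**Step 2: a surviving token has an infinite history.** Call an update of a token player a *firing* if its result is 1. There are infinitely many firings, since some token player always equals 1.

By (3), at a firing all the subtracted nonnegative terms vanish, and a predecessor of the player equals 1. Predecessors refer to the graph with arcs $g_{p-1}\to g_p$ and $g_0\to h\to g_0$. The most recent update of that predecessor, if there is one, is itself a firing. Call it the *parent*.

Every player is updated infinitely often. So only finitely many firings lack a parent, and each firing has finitely many children. König's lemma gives an infinite chain of firings, each the parent of the next. Say that the player of one firing in the chain *holds the token* until the next. Its value is 1 throughout that interval.

While $g_p$ holds the token, $g_q=0$ for all $q\notin\{p-1,p,p+1\}$. This is true at the firing, and it persists because $g_p$ is a term of $I_q$. Similarly, while $h$ holds the token, $g_q=0$ for $q\notin\{0,1\}$. We obtain two facts.

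- **Gates.** A gate $g_p$ is 0 except while the token is held at $p-1$, $p$ or $p+1$. Call such a period a *slot* of the instruction. Slots of different instructions do not overlap.
- **Checks.** If the chain passes a check position $p$, the checked inequality is true at some moment while $g_p$ holds the token. Indeed, $c_p=1$ when $g_p$ fires and $c_p=0$ when $g_{p+1}$ fires. So $c_p$ was updated to 0 while $g_p=1$.

**Step 3: infinitely many laps imply viability.** Suppose the chain goes around the ring infinitely often, and consider an assignment to an ordinary register.

After the check $u\le0$, the player $u$ remains 0 until the next write slot. Until the next erase slot, $y$ and $v$ just copy each other. If either is updated between the checks $v\le y$ and $y\le v$, they become equal. If neither is, the two checks show that they were already equal. Hence, from the second of these checks until its next erase slot, the register has a constant state $(0,a,a)$.

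From the second full lap on, the right-hand side $\ell$ is therefore constant during each assignment. After the check $u+y+v\le0$, we have
$$u+y\le[\ell]_+,\qquad v\le[\ell]_+.$$
These inequalities persist during the assignment, whatever the gates do. An update of $u$ leaves $u+y\le\max(y,\ell)$. An update of $y$ leaves $u+y\le\max(u,v)$. An update of $v$ leaves $v\le u+y$. The last check gives $a\ge\ell$, and so $a=[\ell]_+$.

Thus each of these laps executes the program correctly, with all assertions true.

Suppose a lap produced $z_1=0$. The three amplifier players are 0 at their check. By (2), they stay 0 as long as $z_1$ does, which includes the time of the chain's next firing of $g_1$. But that firing requires $v_*=1$. Hence every such lap produces $z_1>0$, and $\theta$ is viable.

**Step 4: otherwise everything stops.** Let $\theta\in S$. Then either the token dies, or the chain eventually alternates between $g_0$ and $h$. In both cases all gates are eventually 0.

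Every $u$ then becomes 0 and every checker becomes 1. Each pair $y,v$ follows $y\leftarrow\langle\kappa v\rangle$, $v\leftarrow y$, and so is eventually constant. This finishes the first case.

In the second case, $g_2,\dots,g_{m-2}$ are 0, so $g_{m-1}$ becomes 0. From then on, $g_0$ is updated to $\langle2h-1\rangle$. If an update made $g_0<1$, then also $h<1$, although one of them holds the token. So $g_0$ is eventually always 1. The inputs of $g_1$, which do not include $h$, are now eventually constant. Hence $g_1$ is eventually constant, and then so is $h$.

This proves part 1, and with it Theorem 1. ∎

## 3. Proof of Theorem 2

A player can be *frozen* at any value $a$ by giving her the action set $[a,a+1]$ and a sufficiently negative target. Given a cycle, freeze the players who do not occur in it, insert their updates, and repeat. The result is a regular BRD that does not converge. Thus (b) implies (a).

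### 3.1 (a) implies (c)

We construct a rotating wave on a replica. For a related use of graph covers, to characterize scaled diagonal dominance of symmetric matrices, see [17].

Let $C$ be a component that is not reciprocal, weak or borderline. Freeze all agents of other types at 0. Rescaling by a Perron vector, assume $|A_C|=\rho P$, where $P$ is irreducible and stochastic and $\rho\ge1$. Give all agents with types in $C$ the action set $[-1,1]$ and target 0.

The agents are $(i,s)$ with $s\in\mathbb Z_{4m}$, and we call $s$ the *layer*. Below we choose $m$, a number $\lambda\in[1,\rho]$, and steps $d_{ij}\in\{-1,0,1\}$ on the arcs of $P$. Put
$$c_{ij}=\begin{cases}d_{ij}&\text{if }a_{ij}>0,\\ d_{ij}+2m&\text{if }a_{ij}<0.\end{cases}$$
Our choices will satisfy $c_{ij}+c_{ji}\equiv0\pmod{4m}$ whenever both arcs exist. Extend $c$ to all pairs subject to this rule.

Let $Q^{ij}$ have entry $(1+\lambda/\rho)/2$ at $(s,s+c_{ij})$ and entry $(1-\lambda/\rho)/2$ at $(s,s+c_{ij}+2m)$, for each $s$. These matrices define a replica.

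Call a profile *odd* if $x(i,s+2m)=-x(i,s)$. We always update the unlinked agents $(i,s)$ and $(i,s+2m)$ consecutively, which preserves oddness. On odd profiles the rule is
$$x(i,s)\leftarrow\operatorname{proj}_{[-1,1]}\Big(\lambda\sum_jP_{ij}\,x(j,s+d_{ij})\Big).$$
In terms of $E=1-x\in[0,2]$, an update gives
$$E_{\rm new}(i,s)\le\Big[\lambda\sum_jP_{ij}E(j,s+d_{ij})-(\lambda-1)\Big]_+.\tag{4}$$

It suffices to establish the following.

> (∗) A fixed finite sequence of updates takes every odd profile whose layer 0 is identically 1 to an odd profile whose layer $m$ is identically 1.

Indeed, four rotated copies of this sequence define a continuous self-map of the compact convex set of odd profiles whose layer 0 is 1. By Brouwer's theorem it has a fixed point. Halfway through, layer 0 equals $-1$, so the fixed point gives a cycle.

**Case 1: some arc is not mutual.** Take $m=1$. Put $d_{ij}=0$ on mutual arcs and $d_{ij}=-1$ on all others. The congruence holds on mutual links. On a link whose two weights have opposite signs, $c_{ij}+c_{ji}=-1+(-1+2)=0$.

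Let $P_0$ be the part of $P$ supported on mutual arcs. If $P_0=0$, take $\lambda=1$. One sweep of layer 1 then proves (∗).

Otherwise $\rho>1$, because $C$ is not borderline. Irreducibility gives $\rho(P_0)<1$. So we can choose $\lambda\in(1,\rho]$, a vector $v>0$ and $\mu<1$ with $\lambda P_0v\le\mu v$. Since $E=0$ on layer 0, (4) shows that each sweep of layer 1 multiplies $\max_iE(i,1)/v_i$ by at most $\mu$. Once this is small enough, the term $-(\lambda-1)$ makes the next sweep set $E(\cdot,1)=0$. This proves (∗).

**Case 2: all arcs are mutual.** Again $\rho>1$. Let $\pi$ be the stationary distribution of $P$. Since $C$ is not reciprocal, there are $p,q$ with $\pi_pP_{pq}>\pi_qP_{qp}$. Put $d_{pq}=-1$, $d_{qp}=1$, and all other steps 0. The congruence holds for every $m$.

The Perron root of the matrix $(P_{ij}e^{\eta d_{ij}})$ is 1 at $\eta=0$. Its derivative there is $\sum_{i,j}\pi_iP_{ij}d_{ij}<0$. Hence there are $\eta>0$, $\lambda\in(1,\rho]$, $\mu<1$ and numbers $v_i\ge1$ with
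$$\lambda\sum_jP_{ij}e^{\eta d_{ij}}v_j=\mu v_i.$$
Choose $m$ with $2e^{-\eta m}\max_iv_i\le\lambda-1$. For $0\le s\le2m$, put $\varphi(i,s)=2v_ie^{\eta(s-2m)}$.

Sweep layers $1,\dots,2m-1$ repeatedly. Layers 0 and $2m$ do not change, and $E\le\varphi$ on both. If $E\le H\varphi$ on layers $0,\dots,2m$ with $H\ge1$, then by (4) a sweep improves $H$ to $\max(1,\mu H)$. So $E\le\varphi$ after a number of sweeps independent of the initial profile. As $\varphi(i,m)\le\lambda-1$, one more sweep gives $E(\cdot,m)=0$. This proves (∗). ∎

### 3.2 (c) implies (b)

**Lemma 5.** Suppose that one of the following holds:

1. $A$ can be rescaled to be symmetric;
2. $\rho(|A|)<1$;
3. $A$ is irreducible, $\rho(|A|)=1$, and there is a mutual link.

Consider a regular BRD in which step $k$ uses a target $t^k$, where $t^k\to t$ geometrically. Then the profile converges geometrically.

The lemma gives the implication. Replicating a reciprocal or weak component preserves property 1 or 2, respectively. For a borderline component, rescale so that $|A_C|$ is stochastic. The replicated absolute matrix is then stochastic and has a strictly positive stationary distribution, so it is a direct sum of irreducible stochastic blocks. Each block contains all types of $C$, and hence a mutual link, so it has property 3.

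Now treat the blocks in an order in which each depends only on earlier ones. By induction, the earlier blocks contribute geometrically convergent targets, and the lemma applies.

*Proof of Lemma 5 in case 1.* We adapt the error-bound method of [12]. Assume $W$ is symmetric and put $f(x)=\frac12x^\top Wx-t^\top x$. A step of size $\Delta$ lowers $f$ by at least
$$\tfrac12\Delta^2-\|t^k-t\|\,|\Delta|\ge\tfrac14\Delta^2-\|t^k-t\|^2.$$
Cut time into rounds of $K$ steps, each containing every player. Let $L_j$ be the distance travelled in round $j$, and let $f_j$ be the value of $f$ at its end. Target errors in round $j$ are $O(q^j)$ for some $q\in(0,1)$. So for positive constants $c,C$,
$$f_{j-1}-f_j\ge cL_j^2-Cq^{2j}.$$
Since $f$ is bounded, $f_j$ has a limit $f^*$ and $L_j\to0$.

Let $\Phi$ be the affine hull of the smallest face of $X$ containing the profile at the end of round $j$. Every interior coordinate was unconstrained at its last update. So the gradient of $f|_\Phi$ at this profile is $O(L_j+q^j)$.

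Suppose $\Phi$ occurs infinitely often. The gradient is an affine map, so it has closed range and therefore has a zero. The profile is within $O(L_j+q^j)$ of the zero set, on which $f$ has a constant value $f_\Phi$. Hence $|f_j-f_\Phi|=O(L_j^2+q^{2j})$ at these rounds, which forces $f_\Phi=f^*$.

Put $E_j=f_j-f^*+C'q^{2j}$ with $C'$ large. There are finitely many faces, so for all large $j$,
$$E_{j-1}-E_j\ge c(L_j^2+q^{2j})\ge c'E_j$$
with $c'>0$. Thus $E_j$ decreases to 0 geometrically, and so $L_j$ tends to 0 geometrically.

*Proof in cases 2 and 3.* Rescale so that the row sums of $|A|$ are below 1 in case 2, and equal to 1 in case 3. Every update map is then nonexpansive in the maximum norm, which we use below.

**Convergence for constant targets.** In case 2, each round is a contraction fixing the equilibrium.

In case 3, let $[m_i-r_i,m_i+r_i]=[\liminf x_i^k,\limsup x_i^k]$. Then $r\le|A|r$, so by irreducibility all $r_i$ equal one number, again denoted $r$. Suppose $r>0$.

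The limit points of $i$'s unconstrained response lie in the interval $J_i$ with centre $t_i+(Am)_i$ and radius $r$. The projection of $J_i$ onto $X_i$ must contain $[m_i-r,m_i+r]$. This forces $J_i=[m_i-r,m_i+r]\subset X_i$. In particular $m$ is an equilibrium, so $\|x^k-m\|$ decreases to $r$.

Put $y=(x-m)/r$. Any sequence of time shifts tending to infinity has a subsequence along which the trajectory and its update order converge. The limit is a two-sided regular trajectory of the rule $y_i\leftarrow(Ay)_i$, with $\|y\|=1$ at all times. Call it a *limit trajectory*.

Let $\{p,q\}$ be a mutual link. Changing the sign of one coordinate if necessary, assume $a_{pq},a_{qp}>0$. On a limit trajectory, an update can give $y_i=\pm1$ only if $y_j=\operatorname{sgn}(a_{ij})y_i$ whenever $a_{ij}\ne0$. This has three consequences.

- There are arbitrarily late times with $y_p=y_q=\pm1$. To see this, take a coordinate of absolute value 1 and trace its last updates backwards along a path to $p$. This takes at most $nK$ steps.
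- The property $\max(y_p,y_q)<1$ persists once it holds. So does $\min(y_p,y_q)>-1$.
- We never have $\{y_p,y_q\}=\{1,-1\}$, since whichever was updated last would equal the other.

Let $U_+=\{\max(y_p,y_q)=1\}$ and $U_-=\{\min(y_p,y_q)=-1\}$. By these three facts, each limit trajectory lies entirely in one of $U_\pm$ and avoids the other.

The limit set of the original trajectory thus splits into two disjoint compact sets. Both are nonempty, because $y_p$ has limit points $1$ and $-1$. So the original trajectory jumps infinitely often between small neighbourhoods of the two sets. Shifting to these times gives a limit trajectory that meets both, a contradiction. Hence $r=0$.

**Uniformity.** Fix $K$. For each $\epsilon>0$ there is $T$ such that every $K$-regular BRD with constant target $t$ is within $\epsilon$ of its limit from step $T$ on. Indeed, the pairs consisting of an initial profile and a $K$-regular order form a compact space. Being at distance less than $\epsilon/2$ from an equilibrium at a given step is an open condition, and it persists by nonexpansiveness.

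**Varying targets and the rate.** Let $\delta_k=\sum_{j\ge k}\|t^j-t\|$. The constant-target continuation from $x^k$, with the same order, stays within $\delta_k$ of the actual trajectory. So the actual trajectory is Cauchy. Its limit $x^*$ is an equilibrium, and lies within $\delta_k$ of the continuation's limit.

On a small ball of radius $R$ about $x^*$, the set $X$ and all constant-target update maps are positively homogeneous about $x^*$. The ball is invariant under these maps. Take $T$ for $\epsilon=R/4$. By scaling, a continuation from a point $x^k$ in this ball is within $\|x^k-x^*\|/4$ of its limit after $T$ steps. Therefore, for large $k$,
$$\|x^{k+T}-x^*\|\le\tfrac14\|x^k-x^*\|+2\delta_k.$$
This gives geometric convergence and completes the proof of Theorem 2. ∎

## 4. Proof of Theorem 3

We treat asymmetry as a movement of the targets. A *path* is a finite sequence of states $(x,t)$ in which each step is either a $\beta$-move or an arbitrary change of $t$. Let $L$ and $V$ be the total $\ell^1$-lengths of the moves and of the target changes, respectively.

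For symmetric $W$, put $f_t(x)=\frac12x^\top Wx-t^\top x$. Let $D$ be the sum of the decreases of $f_t$ caused by moves. The usual potential argument bounds the sum of the *squared* steps. We need to bound the sum of the steps themselves.

**Lemma 6.** If $W$ is symmetric and all its principal minors are nonzero, then every path satisfies
$$L\le C(\sqrt D+V),$$
where $C$ depends only on $W$ and $\beta$.

The proof uses induction on the number of moving players, as Güntürk and Thao [9] do for orthogonal projections. It combines this with a square-root telescoping argument in the manner of Łojasiewicz, carried out separately for each face of $X$.

*Proof.* The positive constants $c,C$ below depend only on $W$ and $\beta$.

**One move.** Consider a move of size $\Delta$ from $x_i$ to $x_i'$. Let $b$ and $\tilde b$ be the constrained and unconstrained best responses. The points $x_i,x_i',b,\tilde b$ lie in this order on the line. The move lowers $f_t$ by
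$$d=|\Delta|\big(\tfrac12|\Delta|+|x_i'-\tilde b|\big),$$
and afterwards $\partial_if_t=x_i'-\tilde b$. Hence
$$\Delta^2\le2d,\qquad|x_i'-b|\le C|\Delta|,\qquad|x_i'-b|\,|\partial_if_t(x')|\le Cd.\tag{5}$$

**Rounds.** We use induction on $n$, the case $n=0$ being trivial. A path on which some player never moves is a path for a principal submatrix, with shifted targets. So the lemma holds for such paths.

Cut a general path into *rounds*, each ending as soon as every player has moved in it, and a final incomplete piece. For a round $R$, put $a(R)=\sqrt{D(R)}+V(R)$. Without its last move, $R$ omits a player. By induction and (5),
$$L(R)\le Ca(R).\tag{6}$$
The final piece has length at most $C(\sqrt D+V)$.

**Labels.** Label a round by recording, for each player's last move in it, whether $\tilde b$ was below, inside or above $X_i$. Call the player *free* if it was inside. There are at most $3^n$ labels.

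Fix a label. Define $p(t)\in\mathbb R^n$ by putting each non-free coordinate at the indicated endpoint of $X_i$, and requiring $\partial_if_t(p)=0$ for free $i$. By the assumption on minors, $p(t)$ exists, is unique, and is affine in $t$ with Lipschitz constant at most $C$. Put
$$H(x,t)=f_t(x)-f_t(p(t)).$$
Since only the free coordinates of $p$ vary, $\nabla_tH=p(t)-x$.

Let $(x,t)$ be the state at the end of a round $R$ with this label. Since each player's last move, the gradient of $f_t$ has changed by at most $C(L(R)+V(R))$. So (5) and (6) give:

- for free $i$, $|\partial_if_t(x)|\le C(L(R)+V(R))$;
- for non-free $i$, $|x_i-p_i|\le CL(R)$ and $|x_i-p_i|\,|\partial_if_t(x)|\le Ca(R)^2$.

Invert the free principal submatrix, and use the identity
$$H=\nabla f_t(x)\cdot(x-p)-\tfrac12(x-p)^\top W(x-p).$$
We obtain
$$\|x-p(t)\|\le C(L(R)+V(R)),\qquad|H(x,t)|\le Ca(R)^2.\tag{7}$$

**Telescoping.** Let $R_1,\dots,R_q$ be the rounds with the fixed label, and let $h_s$ be the value of $H$ at the end of $R_s$. For $s\ge2$, let $L_s,V_s,D_s$ be the totals from the end of $R_{s-1}$ to the end of $R_s$. Put
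$$\eta_s=V_s(L_s+V_s),\qquad E_s=D_s+\eta_s.$$
By (7), $\|x-p(t)\|\le C(L_s+V_s)$ throughout this stretch. So its target changes alter $H$ by at most $C\eta_s$ in total, while its moves lower $H$ by $D_s$. Therefore
$$|h_{s-1}-(h_s+E_s)|\le C\eta_s,\qquad a(R_s)^2\le2E_s,\qquad|h_s|\le CE_s.$$

Let $\psi(h)=\operatorname{sgn}(h)\sqrt{|h|}$. This function satisfies $|\psi(h)-\psi(h')|\le\sqrt{2|h-h'|}$. Also, if $E_s>0$,
$$\psi(h_s+E_s)-\psi(h_s)\ge\frac{E_s}{2\sqrt{|h_s|+E_s}}\ge c\sqrt{E_s}.$$
It follows that
$$c\,a(R_s)\le\psi(h_{s-1})-\psi(h_s)+C\sqrt{\eta_s},$$
and this holds trivially when $E_s=0$.

Sum over $s\ge2$. Each of $a(R_1)$, $\sqrt{|h_1|}$ and $\sqrt{|h_q|}$ is at most $C(\sqrt D+V)$. By Cauchy–Schwarz, $\sum_s\sqrt{\eta_s}\le\sqrt{V(L+V)}$. Summing over the labels and using (6) gives
$$L\le C\big(\sqrt D+V+\sqrt{VL}\big).$$
Finally, $C\sqrt{VL}\le L/2+C^2V/2$, which proves the lemma. ∎

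Say that $W$ has *finite gain* if there is $G=G(W,\beta)$ with the following property. For every box $X$ and every bounded set of initial targets, there is $B$ such that all paths satisfy
$$L\le B+GV.\tag{8}$$
This property is invariant under rescaling. We verify it for the networks of Theorem 3.

**Reciprocal components.** Let $W$ be as in Lemma 6, and let $t^0$ be the initial target. The decreases of $f_t$ and $f_{t^0}$ caused by a move differ by at most $V|\Delta|$. Hence
$$D\le\max_Xf_{t^0}-\min_Xf_{t^0}+VL.$$
Insert this in Lemma 6 and absorb $\sqrt{VL}$ as before. This gives (8).

**Weak components.** We use the potential of [2]. Choose $\pi>0$ and $\gamma<1$ with $\sum_j\pi_j|a_{ji}|\le\gamma\pi_i$, and consider the bounded quantity $\sum_i\pi_i|x_i-b_i(x)|$. A move of player $i$ lowers it by at least $(1-\gamma)\pi_i|\Delta|$. A target change raises it by at most $\max_i\pi_i$ times the length of the change. This gives (8).

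**Combining components.** Order the components so that each depends only on earlier ones. For a given component, moves in earlier components are target changes. Their total length is at most a constant, depending only on $W$, times the length of those moves. The initial effective targets lie in a bounded set. So (8) holds for $W$ by induction.

**Perturbing the network.** Let $W'=W-E$. A finite sequence of $\beta$-moves in a game $(W',t,X)$ is a path for $W$ whose target is reset to $t+Ex$ after each move. This path has $V\le\|E\|_{1\to1}L$. If $G\|E\|_{1\to1}\le1/2$, then (8) gives $L\le2B$. This is the required uniform bound.

Every infinite sequence of $\beta$-moves therefore converges. Each move has size at least $(1-\beta)|x_i-b_i(x)|$, so the limit is a Nash equilibrium if every player moves infinitely often.

Finally, let $Z(x)$ be the supremum of the lengths of sequences of updates starting at $x$. It is finite, and
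$$Z(x)\ge|x_i-b_i(x)|+Z(b_i(x),x_{-i}).$$
So $b_i(x)$ is the unique maximizer of $-Z(\cdot,x_{-i})$. That is, $-Z$ is a best-response potential. ∎
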